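\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Ma}{{\rm Ma}}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]

\title[One-dimensional Navier-Stokes equations: a short proof]
{A short proof of critical global well-posedness for the one-dimensional compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compressible Navier-Stokes, one-dimensional, critical regularity, contraction mapping}
\subjclass[2020]{76N10, 35Q30}

\begin{document}

\begin{abstract}
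We give a short proof of Danchin's global well-posedness theorem for the barotropic compressible Navier-Stokes equations on the line, with small data in critical Besov spaces. In that theorem, low frequencies are measured in $L^2$ and high frequencies in $L^p$, with $2\le p\le4$. Since sound waves on the line are translations, the equations can be solved with the same exponent $p$ at all frequencies, by a single contraction in $L^1(\R_+;\dot B^{1/p}_{p,1})$. The $L^2$ bounds are recovered afterwards from H\"older's inequality. No Lyapunov functional, effective velocity or paraproduct is needed. Along the way, we get global well-posedness for all $1<p<\infty$ without any $L^2$ assumption.
\end{abstract}
\maketitle

In mass Lagrangian coordinates, a viscous barotropic fluid filling the real line obeys
\begin{equation}\label{eq:NS}
\left\{\begin{array}{l}
\eta_t-v_y=0,\\[4pt]
v_t+(Q(\eta))_y-(\nu(\eta)v_y)_y=0.
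\end{array}\right.
\end{equation}
The unknowns are the specific volume $\eta>0$ and the velocity $v$, which depend on $(t,y)\in\R_+\times\R$. The pressure $Q$ and the viscosity $\nu>0$ are smooth functions on $(0,\infty)$. We prescribe data $(\eta_0,v_0)$ near a state of rest $(\bar\eta,0)$ such that
\begin{equation}\label{eq:stab}
\bar\eta>0,\qquad Q'(\bar\eta)<0\andf Q(\bar\eta)=0,
\end{equation}
the last condition being a mere normalization.
\medbreak
The global theory of one-dimensional viscous gases goes back to Kanel' \cite{Kanel} and to Kazhikhov and Shelukhin \cite{KS}. Rough data have been treated, among others, by Hoff \cite{Hoff} and by Chen, Ha, Hu and Nguyen \cite{CHHN}. In dimension $d\ge2$, small global solutions with critical regularity were constructed by Danchin \cite{D00} in Besov spaces built on $L^2$. Charve and Danchin \cite{CD}, Chen, Miao and Zhang \cite{CMZ} and Haspot \cite{Haspot} then allowed the high frequencies to lie in spaces built on $L^p$ (see Adogbo \cite{Adogbo} for more general systems). In dimension three, Guo, Song and Yang \cite{GSY} also left the $L^2$ setting at low frequencies, at the cost of a loss in the regularity index caused by the acoustic waves.

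The critical theory on the line is due to Danchin \cite{D26}, who observed that the conservative form of \eqref{eq:NS} removes the obstruction met in Eulerian variables. His proof of global existence, the only one we know of, works in $L^2$ at low frequencies, with a Lyapunov functional, and in $L^p$ at high frequencies, with an effective velocity. The two regimes interact through the nonlinear terms, which are bounded by Bony's decomposition and paraproduct laws with mixed exponents. An iterative scheme is then shown to be bounded in one space and convergent in a larger one, and the time regularity of the limit is restored at the end.
\medbreak
Our purpose is to show that the two exponents never have to be handled together. At low frequencies, the linearized flow is a sum of two heat-like flows composed with the translations $y\mapsto y\pm t$, and translations preserve every $L^p$ norm. Hence one estimate holds for all dyadic blocks and all exponents. It reduces \eqref{eq:NS} to a fixed point problem for the nonlinear flux, which takes values in the algebra $\dot B^{1/p}_{p,1}$. Only when the solution is known do we turn to $L^2$. The flux is quadratic, so the required $L^2$ bound follows from $L^4$ bounds that are already available, and there is no further estimate to close.

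The ingredients taken separately are not new. The description of the one-dimensional linearized flow by traveling heat kernels is classical, see Zeng \cite{Zeng}. Dyadic $L^p$ bounds for the explicit Green matrix are used in \cite{CD,CMZ} away from the low frequencies. At low frequencies, we factor out the acoustic phase as in \cite[Section 3]{GSY}, where the resulting loss is $2^{-j(d-1)|1/2-1/p|}$, and thus disappears if $d=1$. Contraction arguments in Lagrangian coordinates at critical regularity are found in \cite{D14,DT}. The rescaling and the pair of time exponents $(8/3,8/5)$ below are taken from \cite{D26}. What we add is the construction in a pure $L^p$ setting, and the deduction of the theorem of \cite{D26} from it. None of the results just quoted is used in the proofs.

\section{Results}\label{s:results}

We begin with some notation. As in \cite[Chap.~2]{BCD}, let $\varphi$ be a smooth even function supported in $\{3/4\le|\xi|\le8/3\}$ with $\sum_{j\in\Z}\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. We set
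$$z_j:=\ddj z:=\varphi(2^{-j}D)z\andf \|z\|_{\dot B^s_{q,1}}:=\sum_j2^{js}\|z_j\|_{L^q}.$$
All distributions $z$ on $\R$ are understood to satisfy $\|\chi(\lambda D)z\|_{L^\infty}\to0$ as $\lambda\to\infty$, for $\chi\in\cC_c^\infty(\R)$. This holds in the space $\cC_0$ of continuous functions vanishing at infinity. We take for granted that $\dot B^s_{q,1}$ is complete if $s\le1/q$, and Bernstein's inequalities
$$\|\partial_yz_j\|_{L^q}\simeq2^j\|z_j\|_{L^q}\andf
\|z_j\|_{L^q}\lesssim2^{j(1/p-1/q)}\|z_j\|_{L^p},\qquad1\le p\le q\le\infty.$$

Fix any integer $j_0$. Given a threshold $\alpha>0$, we define, following \cite{D26},
\begin{gather*}
\|z\|^{\ell,\alpha}_{\dot B^s_{q,1}}:=\sum_{j\le j_0+1+\log_2\alpha}2^{js}\|z_j\|_{L^q},\qquad
\|z\|^{h,\alpha}_{\dot B^s_{q,1}}:=\sum_{j\ge j_0+\log_2\alpha}2^{js}\|z_j\|_{L^q},\\
z^{\ell,\alpha}:=\sum_{j\le j_0+\log_2\alpha}z_j,\qquad z^{h,\alpha}:=z-z^{\ell,\alpha}.
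\end{gather*}
We omit $\alpha$ when it equals $1$. A constant is called absolute if it depends only on $\varphi$ and $j_0$, and the symbols $\lesssim$ and $\simeq$ hide absolute constants.

The physical parameters and the normalized laws are
$$\Ma:=(-Q'(\bar\eta))^{-1/2},\qquad\bar\nu:=\nu(\bar\eta),\qquad\alpha:=(\Ma\,\bar\nu)^{-1},$$
$$\check Q(z):=\Ma^2\bar\eta^{-1}Q(\bar\eta z)\andf\check\nu(z):=\bar\nu^{-1}\nu(\bar\eta z).$$
Writing $\eta=\bar\eta+a$, we measure the size and the dissipation of a solution by
\begin{align*}
\cE(a,v)&:=\Ma^{-1}\|a\|^{\ell,\alpha}_{\dot B^{-1/2}_{2,1}}+\bar\nu\|a\|^{h,\alpha}_{\dot B^{1/p}_{p,1}}
+\|v\|^{\ell,\alpha}_{\dot B^{-1/2}_{2,1}}+\|v\|^{h,\alpha}_{\dot B^{-1+1/p}_{p,1}},\\
\cD(a,v)&:=\Ma^{-2}\Bigl(\alpha^{-1}\|a\|^{\ell,\alpha}_{\dot B^{3/2}_{2,1}}+\|a\|^{h,\alpha}_{\dot B^{1/p}_{p,1}}\Bigr)\\
&\qquad+\bar\nu\|v\|^{\ell,\alpha}_{\dot B^{3/2}_{2,1}}+\bar\nu\|v\|^{h,\alpha}_{\dot B^{1+1/p}_{p,1}}
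+\|v_t\|^{h,\alpha}_{\dot B^{-1+1/p}_{p,1}}.
\end{align*}
The statement to be reproved is \cite[Theorem 1.2]{D26}.

\begin{thm}[Danchin]\label{thm:main}
Assume \eqref{eq:stab}. There are a constant $c>0$, depending only on the functions $\check Q$ and $\check\nu$, and an absolute constant $C$ with the following property. If $2\le p\le4$ and
$$\cE(a_0,v_0)\le c\,\bar\eta\,\bar\nu,$$
then \eqref{eq:NS} with data $(\bar\eta+a_0,v_0)$ has exactly one global solution $(\bar\eta+a,v)$ in the class
\begin{equation}\label{eq:class}
\begin{gathered}
a^{\ell,\alpha},\,v^{\ell,\alpha}\in\cC(\R_+;\dot B^{-1/2}_{2,1})\cap L^1(\R_+;\dot B^{3/2}_{2,1}),\\
a^{h,\alpha}\in\cC(\R_+;\dot B^{1/p}_{p,1})\cap L^1(\R_+;\dot B^{1/p}_{p,1}),\\
v^{h,\alpha}\in\cC(\R_+;\dot B^{-1+1/p}_{p,1})\cap L^1(\R_+;\dot B^{1+1/p}_{p,1}).
\end{gathered}
\end{equation}
This solution satisfies
\begin{equation}\label{eq:main}
\sup_{t\ge0}\cE(a,v)(t)+\int_0^\infty\cD(a,v)\,dt\le C\,\cE(a_0,v_0).
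\end{equation}
\end{thm}

\begin{rmk}\label{r:misprint}
The estimate displayed in \cite{D26} has $\|a\|^{h,\alpha}_{\dot B^{1/2}_{2,1}}$ under the time integral, where we have $\|a\|^{h,\alpha}_{\dot B^{1/p}_{p,1}}$. For $p>2$ this is a misprint. The solution space and the proof given there involve $\dot B^{1/p}_{p,1}$, and the other norm may be infinite (see the Appendix).
\end{rmk}

We shall deduce Theorem \ref{thm:main} from a result which covers more data and is easier to prove. Let $E_p$ be the set of pairs $(a,v)$ such that
$$a\in\cC(\R_+;\dot B^{1/p}_{p,1}),\qquad v\in\cC(\R_+;\dot B^{-1+1/p}_{p,1})\andf v_y\in L^1_{loc}(\R_+;\dot B^{1/p}_{p,1}),$$
and put
$$X(a,v):=\|a\|_{\dot B^{-1+1/p}_{p,1}}+\|a\|_{\dot B^{1/p}_{p,1}}+\|v\|_{\dot B^{-1+1/p}_{p,1}}.$$
We state it for normalized parameters, to which the general case reduces by rescaling.

\begin{thm}\label{thm:Lp}
Assume \eqref{eq:stab} and $\bar\eta=\Ma=\bar\nu=1$, and let $1<p<\infty$. There is $c_p>0$, depending only on $p$, $Q$ and $\nu$, such that if $X_0:=X(a_0,v_0)\le c_p$, then \eqref{eq:NS} with data $(1+a_0,v_0)$ has exactly one global solution $(1+a,v)$ with $(a,v)\in E_p$. It satisfies
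\begin{equation}\label{eq:Lp}
\sup_{t\ge0}X(a,v)(t)+\int_0^\infty\Bigl(\|a\|^\ell_{\dot B^{1+1/p}_{p,1}}+\|a\|^h_{\dot B^{1/p}_{p,1}}+\|v\|_{\dot B^{1+1/p}_{p,1}}\Bigr)dt\lesssim X_0.
\end{equation}
The constant $c_p$ can be chosen independent of $p\in[2,4]$.
\end{thm}

\begin{rmk}
It is suggested in \cite[Remark 1.1]{D26} that the $L^2$ condition on the low frequencies might be traded for a supercritical condition of $L^q$ type. By Theorem \ref{thm:Lp}, the critical index $-1+1/p$ is enough, and the restriction $p\le4$ then disappears.
\end{rmk}

Both theorems are proved in Section \ref{s:proof}. The Appendix recalls the description of Besov norms by finite differences and justifies Remark \ref{r:misprint}. We do not revisit the decay estimates and the high viscosity limit that are derived from Theorem \ref{thm:main} in \cite{D26}.

\section{The proof of global well-posedness}\label{s:proof}

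Let us first remove the parameters. With $\beta:=\Ma^{-2}\bar\nu^{-1}$, the substitution
$$\eta(t,y)=\bar\eta\,\check\eta(\beta t,\alpha y),\qquad v(t,y)=\bar\eta\,\Ma^{-1}\check v(\beta t,\alpha y)$$
turns \eqref{eq:NS} into the same system with laws $\check Q$ and $\check\nu$, for which $\bar\eta=\Ma=\bar\nu=\alpha=1$. If $z=\check z(\alpha\,\cdot)$ and $k=j-\log_2\alpha$, then
$$2^{j(\sigma+1/q)}\|\ddj z\|_{L^q}=\alpha^\sigma\,2^{k(\sigma+1/q)}\|\dot\Delta_k\check z\|_{L^q}.$$
So each term of \eqref{eq:main} is exactly $\bar\eta\bar\nu$ times its normalized counterpart, provided the new dyadic index runs over $\Z-\log_2\alpha$. From now on, we work with the normalized system and let $j$ run over an arbitrary translate of $\Z$. No constant will depend on the translate.

Define smooth functions $K$ and $L$, both vanishing at $0$, by $Q(1+a)=-a-aK(a)$ and $\nu(1+a)=1+L(a)$. Then \eqref{eq:NS} says that $U=(a,v)$ solves
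\begin{equation}\label{eq:lin}
a_t-v_y=0,\qquad v_t-a_y-v_{yy}=f_y
\end{equation}
with the flux
\begin{equation}\label{eq:flux}
f=F(U):=aK(a)+L(a)v_y.
\end{equation}
We fix $p\in(1,\infty)$, write $B:=\dot B^{1/p}_{p,1}$, and set for $0\le T\le\infty$,
$$N_T(U):=\sup_{t\le T}\|a(t)\|_B+\|a\|_{L^2(0,T;B)}+\|v_y\|_{L^1(0,T;B)}.$$
Time norms are taken over $\R_+$ when no interval is shown. The symbol $\lesssim_*$ hides a constant that may depend on $K$, $L$ and $p$, but is uniform for $p\in[2,4]$.

\subsection{A priori estimates}

We start with \eqref{eq:lin} for a given $f$. Let $L^q_j$ be the closed subspace of $L^q$ made of the functions with spectrum in $\{3/4\le2^{-j}|\xi|\le8/3\}$, and let $\omega_j:=\min(4^j,1)$.

\begin{prop}\label{p:lin}
Let $j\in\R$, $1\le q<\infty$, $a_0,v_0\in L^q_j$ and $f\in L^1(L^q_j)$. Then \eqref{eq:lin} has a unique solution with data $(a_0,v_0)$ that is continuous with values in $L^q_j$, and for all $r\in[1,\infty]$,
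$$\omega_j^{1/r}(1+2^j)\|a\|_{L^r(L^q)}+4^{j/r}\|v\|_{L^r(L^q)}
\lesssim(1+2^j)\|a_0\|_{L^q}+\|v_0\|_{L^q}+2^j\|f\|_{L^1(L^q)}.$$
\end{prop}

\begin{proof}
As $\partial_y$ is bounded on $L^q_j$, the system is a linear differential equation in a Banach space. Its solution is given by Duhamel's formula for the group $e^{tM(D)}$, where
$$M(\xi):=\begin{pmatrix}0&i\xi\\i\xi&-\xi^2\end{pmatrix}.$$
By Minkowski's inequality we may thus assume that $f=0$. Let $d:=(1+2^j)\|a_0\|_{L^q}+\|v_0\|_{L^q}$. Since $4^{-j}\omega_j^{1-1/r}\le4^{-j/r}$, it is enough to show that
\begin{equation}\label{eq:point}
(1+2^j)\|a(t)\|_{L^q}\lesssim e^{-\kappa\omega_jt}d,\qquad
\|v(t)\|_{L^q}\lesssim\bigl(e^{-\kappa4^jt}+4^{-j}\omega_je^{-\kappa\omega_jt}\bigr)d,
\end{equation}
where $\kappa>0$ stands for a small absolute constant.

For a smooth symbol $m$ on $\cA_j:=\{2^{j-1}\le|\xi|\le2^{j+2}\}$, put $|m|_j:=\sup_{\cA_j}(|m|+|\xi m'|)$. This norm is submultiplicative, and
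$$\|m(D)z\|_{L^q}\lesssim|m|_j\|z\|_{L^q}\quad\hbox{for }z\in L^q_j.$$
Indeed, fix $\psi\in\cC_c^\infty$ supported in $\cA_0$ and equal to $1$ near $\{3/4\le|\xi|\le8/3\}$. By Cauchy-Schwarz and Plancherel, $n:=\psi\,m(2^j\cdot)$ satisfies $\|\cF^{-1}n\|_{L^1}\lesssim\|n\|_{H^1}\lesssim|m|_j$. Furthermore, as $|e^{-t\theta}|_j\le(1+t|\theta|_j)\sup_{\cA_j}|e^{-t\theta}|$, we have for any $b>0$,
\begin{equation}\label{eq:exp}
|e^{-t\theta}|_j\lesssim e^{-\kappa bt}\quad\hbox{if }\ |\theta|_j\lesssim b\ \hbox{ and }\ {\rm Re}\,\theta\gtrsim b\ \hbox{ on }\cA_j.
\end{equation}
Finally, for any contour $\Gamma$ that winds once around the roots of the denominator,
\begin{equation}\label{eq:Cauchy}
e^{tM(\xi)}=\frac1{2\pi i}\int_\Gamma\frac{e^{t\lambda}}{\lambda^2+\xi^2\lambda+\xi^2}
\begin{pmatrix}\lambda+\xi^2&i\xi\\i\xi&\lambda\end{pmatrix}d\lambda.
\end{equation}

\subsubsection*{Step 1: low frequencies}
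Let $j\le-2$, so that $|\xi|\le1$ on $\cA_j$. With $S:=\sqrt{1-\xi^2/4}$, the roots are $\pm i\xi-\theta_\pm$, where $\theta_\pm:=\xi^2/2\pm i\xi(1-S)$. Taking residues gives
$$e^{tM(\xi)}=\sum_\pm e^{\pm it\xi}\,\frac{e^{-t\theta_\pm}}{2S}
\begin{pmatrix}S\mp i\xi/2&\pm1\\\pm1&S\pm i\xi/2\end{pmatrix}.$$
The factors $e^{\pm it\xi}$ act as translations, hence as isometries of $L^q$. This is the decisive use of the dimension. The functions $S$, $1/S$ and $\theta_\pm/\xi^2$ are smooth on $[-1,1]$, and ${\rm Re}\,\theta_\pm=\xi^2/2$. By \eqref{eq:exp} with $b=4^j$, the norm of $e^{tM(D)}$ on $L^q_j\times L^q_j$ is $\lesssim e^{-\kappa4^jt}$, and \eqref{eq:point} follows.

\subsubsection*{Step 2: high frequencies}
Let $j\ge3$, so that $|\xi|\ge4$ on $\cA_j$. With $R:=\sqrt{1-4\xi^{-2}}$ and $\gamma:=(1+R)/2$, the roots are $-1/\gamma$ and $-\gamma\xi^2$, and
\begin{equation}\label{eq:high}
e^{tM(\xi)}=\frac{e^{-t/\gamma}}R\begin{pmatrix}\gamma&i/\xi\\i/\xi&-1/(\gamma\xi^2)\end{pmatrix}
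+\frac{e^{-t\gamma\xi^2}}R\begin{pmatrix}-1/(\gamma\xi^2)&-i/\xi\\-i/\xi&\gamma\end{pmatrix}.
\end{equation}
Here $R^{\pm1}$ and $\gamma^{\pm1}$ are smooth positive functions of $\xi^{-2}\in[0,1/16]$, so their norms $|\cdot|_j$ are bounded. Using \eqref{eq:exp} with $b=1$ and $b=4^j$, we read off
\begin{align*}
\|a(t)\|_{L^q}&\lesssim e^{-\kappa t}\bigl(\|a_0\|_{L^q}+2^{-j}\|v_0\|_{L^q}\bigr),\\
\|v(t)\|_{L^q}&\lesssim e^{-\kappa t}\bigl(2^{-j}\|a_0\|_{L^q}+4^{-j}\|v_0\|_{L^q}\bigr)+e^{-\kappa4^jt}\|v_0\|_{L^q},
\end{align*}
which gives \eqref{eq:point}.

\subsubsection*{Step 3: the remaining frequencies}
If $-2<j<3$, then $1/8\le|\xi|\le32$ on $\cA_j$. For such $\xi$, the roots stay in a compact subset of $\{{\rm Re}\,\lambda<0\}$, so one fixed contour in this half-plane can be used in \eqref{eq:Cauchy}. Differentiating under the integral, we get $|e^{tM}|_j\lesssim e^{-\kappa t}$, whence \eqref{eq:point}.
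\end{proof}

Now take any data with $X_0<\infty$ and any $f\in L^1(B)$, and set
$$d_{j,q}:=2^{j(1/q-1)}\Bigl((1+2^j)\|\ddj a_0\|_{L^q}+\|\ddj v_0\|_{L^q}+2^j\|f_j\|_{L^1(L^q)}\Bigr).$$
Note that $\sum_jd_{j,p}=X_0+\|f\|_{L^1(B)}$. Let $(a_j,v_j)$ solve \eqref{eq:lin} with data $\ddj(a_0,v_0)$ and flux $f_j$. The spaces $L^q_j$ increase with $q$, so this solution does not depend on the exponent used to construct it. Hence, whenever $d_{j,q}$ is finite, $(a_j,v_j)$ is continuous with values in $L^q$ and
\begin{equation}\label{eq:block}
\omega_j^{1/r}(1+2^j)\|a_j\|_{L^r(L^q)}+4^{j/r}\|v_j\|_{L^r(L^q)}\lesssim2^{j(1-1/q)}d_{j,q},\qquad1\le r\le\infty.
\end{equation}
Take $q=p$. The case $r=\infty$ shows that $\sum_j(a_j,v_j)$ converges for the norm $X$, uniformly in time. Its sum $U^f$ solves \eqref{eq:lin} with data $(a_0,v_0)$, and its dyadic blocks are the $(a_j,v_j)$ because Fourier multipliers commute. As $2^j\le\omega_j^{1/2}(1+2^j)$, summing \eqref{eq:block} for $r=\infty,2,1$ shows that $U^f\in E_p$ and that, for an absolute constant $C_0$,
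\begin{equation}\label{eq:linN}
N_T(U^f)\le C_0\bigl(X_0+\|f\|_{L^1(0,T;B)}\bigr).
\end{equation}
(For finite $T$, replace $f$ by $0$ after time $T$.) Since uniqueness holds block by block, \eqref{eq:linN} applies to every solution of \eqref{eq:lin} on $[0,T]$ that has the regularity of $E_p$.
\medbreak
We turn to the flux. By Bernstein's inequality, $B\hookrightarrow\cC_0$, and there is an absolute constant $\varepsilon_0>0$ such that
\begin{equation}\label{eq:half}
\|z\|_B\le\varepsilon_0\quad\Longrightarrow\quad\sum_j\|z_j\|_{L^\infty}\le1/2.
\end{equation}
Let $\delta_\zeta z:=z(\cdot+\zeta)-z$. Our only nonlinear tool is the classical equivalence
\begin{equation}\label{eq:diff}
\|z\|_{\dot B^s_{q,1}}\lesssim\int_\R\frac{\|\delta_\zeta z\|_{L^q}}{|\zeta|^{1+s}}\,d\zeta
\lesssim\frac{\|z\|_{\dot B^s_{q,1}}}{s(1-s)},\qquad z\in\cC_0,\quad0<s<1,
\end{equation}
whose proof is recalled in the Appendix.

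\begin{prop}\label{p:flux}
There is a constant $C_1\lesssim_*1$ such that, if $U,U'\in E_p$ satisfy $N_T(U),N_T(U')\le\varepsilon_0$, then $F(U)$ and $F(U')$ belong to $L^1(0,T;B)$ and
\begin{equation}\label{eq:Lip}
\|F(U)-F(U')\|_{L^1(0,T;B)}\le C_1\bigl(N_T(U)+N_T(U')\bigr)N_T(U-U').
\end{equation}
\end{prop}

\begin{proof}
The inequality $|\delta_\zeta(wz)|\le\|w\|_{L^\infty}|\delta_\zeta z|+\|z\|_{L^\infty}|\delta_\zeta w|$ and \eqref{eq:diff} give $\|wz\|_B\lesssim_*\|w\|_B\|z\|_B$. Next, write $U'=(a',v')$ and
$$K(a)-K(a')=(a-a')\,w\with w:=\int_0^1K'\bigl(a'+\tau(a-a')\bigr)d\tau.$$
By \eqref{eq:half}, we have $|w|\lesssim_*1$ and $|\delta_\zeta w|\lesssim_*|\delta_\zeta a|+|\delta_\zeta a'|$. So the same inequality gives $\|K(a)-K(a')\|_B\lesssim_*\|a-a'\|_B$, and in particular $\|K(a)\|_B\lesssim_*\|a\|_B$. The same holds for $L$. Therefore
$$\|F(U)-F(U')\|_B\lesssim_*\bigl(\|a\|_B+\|a'\|_B+\|v_y\|_B\bigr)\|a-a'\|_B+\|a'\|_B\|v_y-v'_y\|_B.$$
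We conclude by H\"older's inequality in time, and by noting that $F(0)=0$.
\end{proof}

For the rest of the proof, we fix $\varepsilon:=\min\bigl(\varepsilon_0,(4C_0C_1)^{-1}\bigr)$.

\subsection{Uniqueness}

Only one of the two solutions to be compared has to be small.

\begin{prop}\label{p:uniq}
Let $U,U'\in E_p$ solve \eqref{eq:lin}--\eqref{eq:flux} with the same data. If $N_\infty(U)\le\varepsilon/2$, then $U'=U$.
\end{prop}

\begin{proof}
Otherwise, let $[0,T_0]$ be the largest interval on which they agree. The function $T\mapsto N_T(U')$ is continuous and is at most $\varepsilon/2$ at $T_0$, so $N_T(U')\le\varepsilon$ for some $T>T_0$. The difference $U-U'$ solves \eqref{eq:lin} with zero data and flux $F(U)-F(U')$. By \eqref{eq:linN} and \eqref{eq:Lip},
$$N_T(U-U')\le2C_0C_1\varepsilon\,N_T(U-U')\le\tfrac12N_T(U-U').$$
Thus $U=U'$ on $[0,T]$, a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{thm:Lp}}

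Assume that $X_0\le c_p:=\varepsilon/(4C_0)$. Let $f$ and $f'$ lie in the closed ball of radius $X_0$ centered at the origin of the Banach space $L^1(B)$. By \eqref{eq:linN}, both $N_\infty(U^f)$ and $N_\infty(U^{f'})$ are at most $2C_0X_0\le\varepsilon/2$. Hence \eqref{eq:Lip} and \eqref{eq:linN} yield
$$\|F(U^f)\|_{L^1(B)}\le C_0C_1\varepsilon X_0,\qquad
\|F(U^f)-F(U^{f'})\|_{L^1(B)}\le C_0C_1\varepsilon\|f-f'\|_{L^1(B)}.$$
As $C_0C_1\varepsilon\le1/4$, the map $f\mapsto F(U^f)$ is a contraction of the ball. If $f$ is its fixed point, then $U^f=(a,v)\in E_p$ solves \eqref{eq:lin}--\eqref{eq:flux}, and $1+a\ge1/2$ by \eqref{eq:half}. It is the only solution in $E_p$ by Proposition \ref{p:uniq}. Moreover,
\begin{equation}\label{eq:sum}
\sum_jd_{j,p}\le2X_0,
\end{equation}
and summing \eqref{eq:block} with $q=p$ and $r=\infty,1$ gives \eqref{eq:Lp}.\qed

\subsection{The proof of Theorem \ref{thm:main}}

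Let $2\le p\le4$ and $\cE_0:=\cE(a_0,v_0)\le c$. By Bernstein's inequality, $X_0\lesssim\cE_0$ and the class \eqref{eq:class} is contained in $E_p$. For small $c$, Theorem \ref{thm:Lp} therefore provides a solution $(a,v)$, with flux $f$, and settles uniqueness. What remains is to bound the low frequencies of $f$ in $L^1(\dot B^{1/2}_{2,1})$.

Since $p\le4$, we have $d_{j,4}\lesssim d_{j,p}$. Thus \eqref{eq:block} with $q=4$ gives
\begin{gather*}
\|a_j\|_{L^r(L^4)}\lesssim2^{j(3/4-2/r)}d_{j,p}\quad(j\le j_0),\qquad
\|a_j\|_{L^r(L^4)}\lesssim d_{j,p}\quad(j>j_0),\\
\|\partial_yv_j\|_{L^r(L^4)}\lesssim2^{j(7/4-2/r)}d_{j,p}\quad(\hbox{all }j).
\end{gather*}
Summing by means of \eqref{eq:sum}, we get
\begin{equation}\label{eq:L4}
\|a^\ell\|_{L^{8/3}(L^4)}+\|a^\ell\|_{L^{8/5}(\dot B^{1/2}_{4,1})}
+\|(a^\ell,a^h)\|_{L^8(L^4)}+\|(a^h,v_y)\|_{L^{8/7}(L^4)}\lesssim X_0.
\end{equation}
Let $g:=a^\ell K(a^\ell)$. By \eqref{eq:half}, both $a$ and $a^\ell$ take values in $[-1/2,1/2]$. As $K(0)=L(0)=0$, the mean value theorem gives the pointwise bounds
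$$|\delta_\zeta g|\lesssim_*\bigl(|a^\ell|+|a^\ell(\cdot+\zeta)|\bigr)|\delta_\zeta a^\ell|\andf
|f-g|\lesssim_*\bigl(|a^\ell|+|a^h|\bigr)\bigl(|a^h|+|v_y|\bigr).$$
From \eqref{eq:diff} with $s=1/2$ and H\"older's inequality, we infer that
$$\|f\|^\ell_{\dot B^{1/2}_{2,1}}\lesssim\|g\|_{\dot B^{1/2}_{2,1}}+\|f-g\|_{L^2}
\lesssim_*\|a^\ell\|_{L^4}\|a^\ell\|_{\dot B^{1/2}_{4,1}}+\|(a^\ell,a^h)\|_{L^4}\|(a^h,v_y)\|_{L^4}.$$
Since $\frac38+\frac58=\frac18+\frac78=1$, it follows from \eqref{eq:L4} that
$$\int_0^\infty\|f\|^\ell_{\dot B^{1/2}_{2,1}}\,dt\lesssim_*X_0^2\lesssim c\,\cE_0.$$
If $c$ is small enough, in terms of $K$ and $L$ only, the left-hand side is at most $\cE_0$. Together with \eqref{eq:sum}, this gives, with an absolute constant,
$$\sum_{j\le j_0+1}d_{j,2}+\sum_{j\ge j_0}d_{j,p}\lesssim\cE_0.$$

We now sum \eqref{eq:block} for $r=\infty$ and $r=1$. For $j\le j_0+1$, where $\omega_j\simeq4^j$, we take $q=2$. For $j\ge j_0$, where $\omega_j\simeq1$, we take $q=p$. This bounds all the terms of \eqref{eq:main} but the one with $v_t$, for which the equation gives
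$$\|v_t\|^h_{\dot B^{-1+1/p}_{p,1}}\lesssim\|a\|^h_{\dot B^{1/p}_{p,1}}+\|v\|^h_{\dot B^{1+1/p}_{p,1}}+\|f\|_B.$$
Lastly, the blocks are continuous in time, and the bounds for $r=\infty$ show that the series defining $a^\ell$, $v^\ell$, $a^h$ and $v^h$ converge uniformly in time in the spaces where \eqref{eq:class} requires continuity. Hence $(a,v)$ belongs to the class \eqref{eq:class}, and the proof is complete.\qed

\section{Appendix}

Inequalities \eqref{eq:diff} are a case of \cite[Theorem 2.36]{BCD}. We recall the argument so as to display the constants. The Schwartz function $k:=\cF^{-1}\varphi$ is even and has zero mean, so $z_j=\int2^jk(2^j\zeta)\,\delta_\zeta z\,d\zeta$. The first inequality then follows from Minkowski's inequality and
$$\sum_j2^{j(1+s)}|k(2^j\zeta)|\lesssim|\zeta|^{-1-s}.$$
For the second one, we combine
$$\|\delta_\zeta z\|_{L^q}\lesssim\sum_j\min(1,2^j|\zeta|)\|z_j\|_{L^q}\andf
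\int_\R\frac{\min(1,2^j|\zeta|)}{|\zeta|^{1+s}}\,d\zeta=\frac{2^{1+js}}{s(1-s)}.$$

To justify Remark \ref{r:misprint}, let $p>2$, $\bar\eta=1$, $Q(\eta)=1-\eta$ and $\nu\equiv1$, so that \eqref{eq:NS} is \eqref{eq:lin} with $f=0$. Take $v_0=0$ and a small $a_0\in L^p_j\setminus L^2$, with $j\ge3$ so large that the low frequency norm of $a_0$ vanishes. These data satisfy the hypothesis of Theorem \ref{thm:main}. We have $a(t)=m(t,D)a_0$, where $m$ is the upper left entry of \eqref{eq:high}. On $\cA_j$, this symbol is smooth and at least $e^{-t/\gamma}$, because $\gamma\xi^2\ge1/\gamma$ and $\gamma-1/(\gamma\xi^2)=R$. Hence $a(t)\notin L^2$, and $\|a(t)\|^h_{\dot B^{1/2}_{2,1}}=\infty$ for all $t\ge0$.

\end{document}
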